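\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fb}{\bar f}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Acal}{\mathcal{A}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Meas}{Meas}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[The boundary measurement formula for critical varieties]{A short proof of the boundary measurement formula for critical varieties}
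\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14M15. Secondary: 15B48, 82B27}
\keywords{Critical varieties, totally nonnegative Grassmannian, critical dimer model, discrete exponential}

\begin{abstract}
Galashin showed that the boundary measurements of the critical dimer model on a reduced planar bipartite graph are the Pl\"ucker coordinates of the span of an explicit curve. We give a direct proof that works on every reduced graph. The curve is the boundary value of Kenyon's discrete exponential, and the linear relation satisfied by this function is the recursion for counting paths in an acyclic orientation of the graph. Total nonnegativity follows from a short induction. We also obtain the formula for complex and degenerate parameters.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A planar bipartite graph in a disk with positive edge weights determines a point of the \emph{totally nonnegative Grassmannian} $\Gr_{\ge0}(k,n)$, whose Pl\"ucker coordinates are dimer partition functions~\cite{Pos,Tal,PSW}. Galashin~\cite{Gal} studied the points that come from Kenyon's \emph{critical} weights~\cite{Ken}. His \emph{boundary measurement formula} identifies each such point with the span of a curve that depends only on a permutation and a tuple of angles. It generalizes his formula for the critical Ising model~\cite{GalIsing}, and it also computes the response matrices of critical electrical networks.

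The proof in~\cite{Gal} is an induction that removes bridges from specially chosen graphs. To pass between graphs, it uses Postnikov's theorem that reduced graphs with the same strand permutation are connected by local moves. Positivity of the weights requires a study of convex regions in strand diagrams and a second induction on bridges. The definition of the boundary measurement at non-generic complex parameters relies on the twist map of Muller--Speyer~\cite{MS} and on Le-diagrams.

The proof below uses none of these tools, and no result of~\cite{Gal}. We fix an arbitrary reduced graph and never modify it. The curve extends to a function on the white vertices that satisfies a telescoping identity at each interior black vertex. Exactly one term of this identity has the opposite sign to the others, and the corresponding edges form a matching. The identity therefore says that the function counts directed paths, and the formula follows. The outside results we need are Postnikov's description of the strands of a reduced graph and the Lindstr\"om--Gessel--Viennot lemma.

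Most of the ingredients are known. The function and its telescoping identity are Kenyon's \emph{discrete exponential}~\cite{Ken}; see also~\cite{Mer}, and~\cite{BCT1,BCT2} for critical weights and their generalizations on minimal graphs. Recovering the boundary measurement from linear relations at black vertices is the viewpoint of Affolter--Glick--Pylyavskyy--Ramassamy~\cite{AGPR}. The order of the strands around a vertex is due to Kodama--Williams~\cite{KW}, and our matching and its acyclic orientation appear in~\cite{MS,PSW}. We reprove the facts we take from these sources. Our contribution is to combine them into a proof of the formula, and to give short arguments for positivity and for non-generic parameters.

\section{Main results}\label{sec:main}

We follow the conventions of~\cite{Gal}, and we number its statements as in the arXiv version.

\subsection{Planar bipartite graphs}
Let $G$ be a bipartite graph drawn in a disk, with black boundary vertices $b_1,\dots,b_n$ of degree $1$ in clockwise order. The edges at these vertices are \emph{boundary edges}, and all other edges are \emph{interior}. An \emph{almost perfect matching} is a set $\Acal$ of edges covering each interior vertex exactly once. Its boundary $\partial\Acal\subset[n]:=\{1,\dots,n\}$ records the boundary vertices that it covers, and $k:=|\partial\Acal|$ does not depend on $\Acal$. As usual, we assume that such a matching exists, that each component of $G$ meets the boundary, and that each interior leaf is adjacent to the boundary. Given edge weights $\wt$ and a $k$-element set $L\subset[n]$, put
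\[
\Delta_L(G,\wt):=\sum_{\partial\Acal=L}\wt(\Acal),\qquad \wt(\Acal):=\prod_{e\in\Acal}\wt(e).
\]
When these numbers are not all zero, $\Meas(G,\wt)$ denotes the point of the Grassmannian $\Gr(k,n)$ that has them as Pl\"ucker coordinates.

A \emph{strand} is a walk in $G$ that turns maximally right at black vertices and maximally left at white vertices. The strand ending at $b_p$ is called \emph{strand $p$}. If it starts at $b_s$, we write $\fb(s)=p$. Throughout, $G$ is \emph{reduced}: it has the fewest faces among graphs with strand permutation $\fb$, and $b_p$ is attached to a white leaf whenever $\fb(p)=p$. Extend $\fb$ periodically to a map $\Z\to[n]$, and let $f:\Z\to\Z$ be its lift satisfying $s<f(s)\le s+n$.

\subsection{Critical dimer model}
Mark points $b_p^-$ and $b_p^+$ on the circle just before and just after $b_p$ in clockwise order. For $p=\fb(s)$, \emph{arrow $p$} is the straight arrow $b_s^+\to b_p^-$. We say that $p$ and $q$ \emph{cross} if their arrows do. We say that they are \emph{opposed} if their arrows are disjoint and each lies to the left of the other. (Opposed pairs are the misalignments $\operatorname{Mis}_f^{\downarrow\uparrow}$ of~\cite{Gal}.)

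\begin{definition}
A tuple $\bth\in\R^n$ is \emph{$f$-admissible} if $\theta_p<\theta_q<\theta_p+\pi$ for all crossing pairs $p<q$. It is \emph{generic} if its entries are distinct modulo $\pi$.
\end{definition}

The \emph{critical weight} of an interior edge lying on strands $p<q$ is $\wt_{\bth}(e):=\sin(\theta_q-\theta_p)$. Boundary edges have weight $1$, here and for all other weights below.

\subsection{Boundary measurement formula}
For $r\in[n]$, let $J_r$ be the set of $p$ such that $b_r$ lies to the left of arrow $p$. Equivalently,
\begin{equation}\label{eq:J}
J_r=\{\fb(s)\mid s\in\Z,\ s<r<f(s)\}.
\end{equation}
The sets $J_r\sqcup\{r\}$ form the Grassmann necklace of $f$, and $|J_r|=k-1$. Put
\[
I:=\{s\in[n]\mid \fb(s)\le s\}=\{s\in[n]\mid f(s)>n\},\qquad \epsilon_r:=(-1)^{\#\{s\in I\,\mid\, s<r\}}.
\]
Let $\gamma_{f,\bth}:\R\to\R^n$ be the curve whose $r$-th coordinate is $\epsilon_r\prod_{p\in J_r}\sin(t-\theta_p)$.

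\begin{theorem}[{\cite[Theorem~1.17]{Gal}}]\label{thm:real}
Let $G$ be any reduced graph with strand permutation $\fb$, and let $\bth$ be generic and $f$-admissible. Then $\Span(\gamma_{f,\bth})$ is $k$-dimensional, and
\[
\Meas(G,\wt_{\bth})=\Span(\gamma_{f,\bth})\in\Gr_{\ge0}(k,n).
\]
\end{theorem}

In particular, the left-hand side does not depend on $G$. We obtain this as a consequence rather than use it in the proof.

\subsection{Complex and degenerate parameters}
For $\bt\in(\C^*)^n$, put $v_p:=t_p^2$. Call $\bt$ \emph{$f$-admissible} if $v_p\ne v_q$ for all crossing pairs, \emph{$f$-nondegenerate} if $v_p\ne v_q$ for all opposed pairs, and \emph{generic} if all $v_p$ are distinct. Give an interior edge on strands $p<q$ the weight $\wt_{\bt}(e):=t_q/t_p-t_p/t_q$, and define $\Gamma=(\Gamma_1,\dots,\Gamma_n)$ by
\[
\Gamma_r(x):=\epsilon_r\prod_{p\in J_r}\frac{x-v_p}{t_p}.
\]
For $p\in[n]$, let $m_p:=\#\{q\in J_p\mid v_q=v_p\}$. Let $y^{(p)}\in\C^n$ have $j$-th coordinate $0$ if $p\in J_j$, and otherwise the derivative $\Gamma_j^{(m_p)}(v_p)$.

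\begin{theorem}[{cf.~\cite[Proposition~5.1, Theorems~6.2 and~6.9]{Gal}}]\label{thm:complex}
There is a regular map $\bt\mapsto\Meas(f,\bt)$ from the $f$-admissible tuples to $\Gr(k,n)$ with the following properties.
\begin{enumerate}
\item[(i)] For every reduced $G$ with strand permutation $\fb$, we have $\Meas(f,\bt)=\Meas(G,\wt_{\bt})$ whenever the right-hand side is defined.
\item[(ii)] If $\bt$ is $f$-nondegenerate, then $\Meas(f,\bt)=\Span(\Gamma)$.
\item[(iii)] For every $f$-admissible $\bt$ and every $r\in[n]$, the vectors $y^{(p)}$ with $p\in J_r\sqcup\{r\}$ form a basis of $\Meas(f,\bt)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $\bth$ be $f$-admissible and $t_p=e^{i\theta_p}$. Then $\Gamma(e^{2it})$ is a nonzero multiple of $\gamma_{f,\bth}(t)$. Moreover, $\wt_{\bt}=2i\wt_{\bth}$ on interior edges, and all almost perfect matchings have the same number of interior edges. So Theorem~\ref{thm:complex} contains the formula for non-generic real $\bth$. In this case $\Meas(f,\bt)\in\Gr_{\ge0}(k,n)$, by Theorem~\ref{thm:real} and continuity.
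\end{remark}

\section{Background on reduced graphs}

\subsection{Strands}
We use the following part of~\cite[Theorem~13.2]{Pos}.

\begin{theorem}\label{thm:Pos}
In a reduced graph, no strand is closed, no strand uses an edge twice (except for the edge at a leaf), and no two strands pass through two common edges in the same order.
\end{theorem}

An edge has \emph{type} $(p,q)$ if strand $p$ traverses it from white to black and strand $q$ traverses it from black to white. For example, the edge at $b_r$ has type $(r,\fb(r))$.

Draw each strand in the standard way, as a simple curve with the same endpoints as its arrow. It runs alongside boundary edges, and it crosses each interior edge that it uses at the midpoint, with the black endpoint on its left. The curves meet only at these midpoints. On an interior edge of type $(p,q)$, strand $p$ crosses strand $q$ from right to left, and strand $q$ crosses strand $p$ from left to right. Let $S(v)$ be the set of strands that have the vertex $v$ on their left. For a white vertex $w$, we get
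\begin{equation}\label{eq:S}
\begin{aligned}
S(b)&=S(w)\sqcup\{p,q\} &&\text{if $bw$ is an interior edge of type $(p,q)$,}\\
S(w)&=J_r &&\text{if $w$ is adjacent to $b_r$.}
\end{aligned}
\end{equation}

The next lemma is the \emph{resonance property}~\cite[Theorem~10.5]{KW}. We include a proof, using the downstream wedges of~\cite{MS}.

\begin{lemma}\label{lem:res}
The edges at an interior vertex $v$ of degree $d$ have types
\[
(p_1,p_2),\ \dots,\ (p_{d-1},p_d),\ (p_d,p_1)\qquad\text{for some }p_1<\dots<p_d.
\]
\end{lemma}

\begin{proof}
The case $d=1$ is clear, so let $d\ge2$. List the edges $e_1,\dots,e_d$ at $v$ clockwise. By the turning rule, $e_i$ has type $(p_i,p_{i+1})$ for some $p_1,\dots,p_d$, with indices modulo $d$. Let $A_i$ be the clockwise boundary arc from the end of strand $p_i$ to the end of strand $p_{i+1}$. It suffices to show that $A_1+\dots+A_d$ goes around the circle exactly once.

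In this proof only, let strands also cross at the midpoints of boundary edges. This does not change the cyclic order of their ends. The pieces of strands between the midpoints $x_1,\dots,x_d$ of $e_1,\dots,e_d$ form a small circle $O$ around $v$, which no strand enters. Orient $O$ clockwise.

Let $C_i$ be the closed curve that follows strand $p_i$ from $x_i$ to its end, runs along $A_i$, and returns to $x_i$ backwards along strand $p_{i+1}$. It is simple by Theorem~\ref{thm:Pos}. Of the four quadrants at $x_i$, it encloses only the one between the two outgoing strands. So it does not enclose $v$. In the sum of the $C_i$, the pieces of strands cancel except along $O$, and we get $\sum_i C_i=\sum_i A_i-O$. Taking winding numbers around $v$ finishes the proof.
\end{proof}

\subsection{Nonintersecting paths}
Consider an acyclic directed graph with edge weights, and two ordered $k$-tuples of vertices. Let $P_{rj}$ be the total weight of the paths from the $r$-th vertex of the first tuple to the $j$-th vertex of the second, where paths of length zero are allowed. The Lindstr\"om--Gessel--Viennot lemma~\cite{Lin,GV} states that $\det(P_{rj})$ is the sum, over all families of $k$ vertex-disjoint paths from the first tuple to the second, of the weight of the family times the sign of the induced permutation.

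\section{The boundary measurement formula}

\subsection{An acyclic orientation}
Let $M$ be the set of edges of type $(p,q)$ with $p\ge q$. By Lemma~\ref{lem:res}, $M$ is an almost perfect matching, and its edge at an interior vertex lies on the smallest strand through that vertex. Since $\partial M=I$, we have $|I|=k$. Direct the edges of $M$ from black to white, and all other edges from white to black. The sources of this orientation are the vertices $b_r$ with $r\in I$.

\begin{lemma}[{cf.~\cite[Proposition~5.13]{MS} and~\cite{PSW}}]\label{lem:acyclic}
This orientation has no directed cycles.
\end{lemma}

\begin{proof}
Suppose that $C$ is a directed cycle. Its edges lie alternately in $M$ and outside $M$. Let $p$ be the smallest strand that uses an edge of $C$, and call the edges of $C$ used by $p$ \emph{marked}. By minimality, the $M$-edge at each endpoint of a marked edge is marked. Not all edges of $C$ are marked, since strand $p$ is not closed and passes through each vertex at most once by Lemma~\ref{lem:res}. Hence each maximal run of marked edges begins and ends in $M$, and there are more marked edges in $M$ than outside $M$. But $C$ crosses strand $p$ from left to right at the former and from right to left at the latter, so the two numbers are equal. This is a contradiction.
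\end{proof}

\subsection{The curve counts paths}
We treat real and complex weights together, in the generality proposed in~\cite[Section~10.6]{Gal}. Write $[x,y]:=\det(x,y)$ for $x,y\in\C^2$. Given $\bu=(u_1,\dots,u_n)\in(\C^2)^n$, give an interior edge on strands $p<q$ the weight $\wt_{\bu}(e):=[u_p,u_q]$. For $z\in\C^2$, put
\[
\ell_p:=[u_p,z],\qquad \gamma_r(z):=\epsilon_r\prod_{p\in J_r}\ell_p,\qquad \gamma:=(\gamma_1,\dots,\gamma_n).
\]
The choice $u_p=(\cos\theta_p,\sin\theta_p)$, $z=(\cos t,\sin t)$ gives $\wt_{\bth}$ and $\gamma_{f,\bth}(t)$. The choice $u_p=(t_p^{-1},t_p)$, $z=(1,x)$ gives $\wt_{\bt}$ and $\Gamma(x)$.

\begin{proposition}\label{prop:main}
If $[u_p,u_q]\ne0$ for all $p\ne q$, then $\Meas(G,\wt_{\bu})$ is defined and equals $\Span(\gamma)$.
\end{proposition}

\begin{proof}
Write $\wt:=\wt_{\bu}$. To form the weight of a directed path, multiply $\wt(e)^{-1}$ over its edges in $M$ and $\wt(e)$ over its other edges. For $r\in I$ and $j\in[n]$, let $P_{rj}$ be the total weight of the directed paths from $b_r$ to $b_j$. Thus $P_{rj}=\delta_{rj}$ for $j\in I$. Let $A$ be the $k\times n$ matrix with entries $A_{rj}:=\epsilon_r\epsilon_jP_{rj}$. We show that both sides equal the row span of $A$.

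\smallskip
\emph{Step 1: the curve lies in the row span.}
For a vertex $v$, let $\phi(v):=\prod_{p\in S(v)}\ell_p$. Let $b$ be an interior black vertex, with strands $p_1<\dots<p_d$ as in Lemma~\ref{lem:res}. Let $e_i=bw_i$ be its edge of type $(p_i,p_{i+1})$, so that $e_d\in M$. For any fixed nonzero $y\in\C^2$, the Pl\"ucker relation gives
\[
\frac{[u_p,u_q]}{\ell_p\ell_q}=g_p-g_q,\qquad\text{where }g_p:=\frac{[u_p,y]}{[y,z]\,\ell_p}.
\]
Multiply the identity $g_{p_1}-g_{p_d}=\sum_{i<d}(g_{p_i}-g_{p_{i+1}})$ by $\phi(b)$. By~\eqref{eq:S}, the result is
\begin{equation}\label{eq:rec}
\phi(w_d)=\sum_{i<d}\frac{\wt(e_i)}{\wt(e_d)}\,\phi(w_i).
\end{equation}
This is a sum over all directed paths $w_i\to b\to w_d$ of length two ending at $w_d$. By Lemma~\ref{lem:acyclic}, repeated use of~\eqref{eq:rec} terminates at white vertices that are matched to the boundary. At the neighbor of $b_j$, the value of $\phi$ is $\epsilon_j\gamma_j$. Therefore $\epsilon_j\gamma_j=\sum_{r\in I}P_{rj}\epsilon_r\gamma_r$ for all $j$. In other words, $\gamma(z)$ is the combination of the rows of $A$ with coefficients $\gamma_r(z)$, $r\in I$.

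\smallskip
\emph{Step 2: the curve spans.}
For $s\in I$, put $z_s:=u_{\fb(s)}$. By~\eqref{eq:J}, we have $\fb(s)\notin J_s$, while $\fb(s)\in J_j$ for $s<j\le n$. Hence
\begin{equation}\label{eq:tri}
\gamma_s(z_s)\ne0\qquad\text{and}\qquad\gamma_j(z_s)=0\quad\text{for }j>s.
\end{equation}
So the $k$ vectors $\gamma(z_s)$ are independent, and $\Span(\gamma)$ is the row span of $A$.

It also follows from~\eqref{eq:tri} that the last nonzero coordinate of any nonzero vector in this space has its index in $I$. For row $r$ of $A$, that index must be $r$. Thus $P_{rj}=0$ for $j>r$. Applying this to $u_p=(1,p)$, for which all weights are positive, we see that there is no directed path from $b_r$ to $b_j$ with $j>r$.

\smallskip
\emph{Step 3: the minors count matchings.}
This step is standard; cf.~\cite{Tal,PSW} and~\cite[Proposition~5.3]{Lam}. Fix a $k$-element set $L$. Since there are no directed cycles, $\Acal\mapsto\Acal\triangle M$ is a bijection from the almost perfect matchings with boundary $L$ to the families of vertex-disjoint directed paths from $\{b_r\}_{r\in I}$ to $\{b_j\}_{j\in L}$. Here each $r\in I\cap L$ contributes a path of length zero. The weight of the family is $\wt(\Acal)/\wt(M)$.

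Suppose that such a family joins $b_r$ to $b_{\sigma(r)}$ for $r\in I$, and let $s<r$ be in $I$. If $s<\sigma(r)$, then $\sigma(s)\le s<\sigma(r)$ by Step~2. If $\sigma(r)\le s$, then the path from $b_s$ is trapped by the path from $b_r$, so $\sigma(s)>\sigma(r)$. Thus the inversions of $\sigma$ are the pairs in $I$ with $\sigma(r)\le s<r$, and $\sgn(\sigma)=\prod_{r\in I}\epsilon_r\epsilon_{\sigma(r)}$. By the Lindstr\"om--Gessel--Viennot lemma, the maximal minor of $A$ in columns $L$ equals $\Delta_L(G,\wt)/\wt(M)$.
\end{proof}

\begin{example}
Let $n=4$ and $f(s)=s+2$, so $I=\{3,4\}$. Denote the neighbor of $b_r$ by $w_r$. Let $G$ have two interior black vertices, one adjacent to $w_1,w_2,w_3$ and the other to $w_3,w_4,w_1$. Then $\phi(w_r)=\ell_{r+1}$, with indices modulo $4$. Writing $(pq):=[u_p,u_q]$, the two relations~\eqref{eq:rec} are
\[
\ell_2=\frac{(12)\,\ell_4+(24)\,\ell_1}{(14)},\qquad \ell_3=\frac{(34)\,\ell_2+(23)\,\ell_4}{(24)}.
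\]
The first one says that $P_{31}=(12)/(14)$ and $P_{41}=(24)/(14)$.
\end{example}

\subsection{Positivity}
Call an edge \emph{essential} if its black endpoint has degree at least $3$.

\begin{lemma}[{cf.~\cite[Proposition~4.2]{Gal}}]\label{lem:pos}
If $\bth$ is $f$-admissible, then $\wt_{\bth}(e)>0$ for every essential edge $e$.
\end{lemma}

\begin{proof}
For $p\ne q$, let $\alpha(p,q):=\theta_q-\theta_p$ if $p<q$, and $\alpha(p,q):=\theta_q-\theta_p+\pi$ if $p>q$. This quantity is additive when the clockwise arc from $p$ to $q$ is subdivided. An interior edge of type $(p,q)$ has weight $\sin\alpha(p,q)$. By Lemma~\ref{lem:res}, the values of $\alpha$ around an interior black vertex sum to $\pi$. So it suffices to prove that $\alpha(p,q)>0$ whenever some essential edge has type $(p,q)$. We use induction on the clockwise distance from $p$ to $q$.

If $p$ and $q$ cross, this holds by admissibility. Otherwise, strand $p$ starts and ends on the same side of strand $q$, so there are equally many interior edges of types $(p,q)$ and $(q,p)$. A black vertex of degree $2$ contributes equally to both counts. Hence some essential edge has type $(q,p)$. By Lemma~\ref{lem:res}, the types of the other edges at its black endpoint subdivide the clockwise arc from $p$ to $q$ into at least two shorter arcs. These edges are essential, so $\alpha(p,q)>0$ by induction.
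\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Apply Proposition~\ref{prop:main} with $u_p=(\cos\theta_p,\sin\theta_p)$. The basis in Step~2 consists of points of the real curve $\gamma_{f,\bth}$, which gives the dimension and the equality. The two edges at a black vertex of degree $2$ have the same nonzero weight, and each almost perfect matching uses exactly one of them. Changing both weights to $1$ therefore rescales all $\Delta_L(G,\wt_{\bth})$ by a common factor. After these changes, all weights are positive by Lemma~\ref{lem:pos}. So the point lies in $\Gr_{\ge0}(k,n)$.
\end{proof}

\section{Non-generic parameters}

Each $\gamma_r(z)$ is a binary form of degree $k-1$. As in~\cite[Section~6.2]{Gal}, let $F$ be the $k\times n$ matrix whose $r$-th column lists the coefficients of this form. The row span of $F$ is $\Span(\gamma)$, and its maximal minors $\Delta_L(F)$ are polynomials in $\bu$. Let $D$ be the product of $[u_p,u_q]$ over all opposed pairs $p<q$. The following lemma replaces the Laurent phenomenon~\cite[Theorem~5.6]{Gal}.

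\begin{lemma}\label{lem:div}
Each $Y_L:=\Delta_L(F)/D$ is a polynomial in $\bu$. Up to sign, $Y_I$ is a product of brackets $[u_p,u_q]$ of crossing pairs.
\end{lemma}

\begin{proof}
If $p$ and $q$ are opposed, then each $J_r$ contains $p$ or $q$. So when $u_p$ and $u_q$ are nonzero and proportional, all $\gamma_r$ vanish at $z=u_p$, and $F$ has rank less than $k$. The brackets are irreducible and pairwise non-proportional, so $D$ divides every $\Delta_L(F)$.

The matrix $(\gamma_r(z_s))_{s,r\in I}$ is triangular by~\eqref{eq:tri}, with diagonal entries $\pm\prod_{p\in J_r}[u_p,z_r]$. It is also the product of a Vandermonde matrix, of determinant $\pm\prod_{s<r}[z_s,z_r]$, and the submatrix of $F$ in columns $I$. By~\eqref{eq:J}, the set $J_r$ consists of the $\fb(s)$ with $s\in I$, $s<r$, together with the $f(s)$ with $s<r<f(s)\le n$. Elements of the first kind cancel the Vandermonde determinant, leaving
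\[
\Delta_I(F)=\pm\prod_{r\in I}\ \prod_{s:\ s<r<f(s)\le n}[u_{\fb(r)},u_{f(s)}].
\]
No bracket occurs twice, since $\fb(r)\le r<f(s)$. In each factor we have $s<r<f(s)<f(r)$, so the two arrows cross if $f(r)\le s+n$ and are opposed otherwise. Dividing by $D$ leaves only crossing pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Put $u_p=(t_p^{-1},t_p)$, and define $\Meas(f,\bt)$ to have Pl\"ucker coordinates $Y_L$. By Lemma~\ref{lem:div}, these are Laurent polynomials in $\bt$, and $Y_I\ne0$ for $f$-admissible $\bt$. For generic $\bt$, Proposition~\ref{prop:main} shows that they satisfy the Pl\"ucker relations and that
\[
Y_L\,\Delta_{L'}(G,\wt_{\bt})=Y_{L'}\,\Delta_L(G,\wt_{\bt})\qquad\text{for all }L,L'.
\]
By continuity, both statements hold for all $\bt$. This gives a regular map to $\Gr(k,n)$ satisfying~(i). If $\bt$ is $f$-nondegenerate, then $D\ne0$, which gives~(ii).

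To prove~(iii), fix $p$ and let $Q:=\{q\in J_p\mid v_q=v_p\}$. By admissibility, no $q\in Q$ crosses $p$, so arrow $p$ lies to the left of arrow $q$. Write $Q=Q'\sqcup Q''$, where the arrows in $Q'$ lie to the right of arrow $p$ and those in $Q''$ lie to its left. Then
\begin{equation}\label{eq:Q}
p\in J_j\ \Longrightarrow\ Q'\subset J_j,\qquad\qquad p\notin J_j\ \Longrightarrow\ Q''\subset J_j.
\end{equation}
Let $\tilde\bt$ be a generic tuple near $\bt$, with corresponding $\tilde v_q$ and $\tilde\Gamma$, and put
\[
\tilde y:=\sum_{q\in Q'\cup\{p\}}\ \Res_{x=\tilde v_q}\ \frac{\tilde\Gamma(x)}{\prod_{a\in Q\cup\{p\}}(x-\tilde v_a)}.
\]
This is a linear combination of the vectors $\tilde\Gamma(\tilde v_q)$, so it lies in $\Meas(f,\tilde\bt)$. If $p\in J_j$, then $\tilde y_j=0$ by~\eqref{eq:Q}. If $p\notin J_j$, then by~\eqref{eq:Q} the $j$-th coordinate has no poles at the $\tilde v_q$ with $q\in Q''$. So $\tilde y_j$ is the sum of all finite residues, which is a contour integral over a fixed circle around $v_p$. It tends to $\Gamma_j^{(m_p)}(v_p)/m_p!$ as $\tilde\bt\to\bt$. Hence $\tilde y\to y^{(p)}/m_p!$, and $y^{(p)}\in\Meas(f,\bt)$.

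Finally, order the $k$ elements of $J_r\sqcup\{r\}$ clockwise starting from $r$. If $j$ precedes $p$, then $p\in J_j$, so $y^{(p)}_j=0$. On the other hand, $y^{(p)}_p\ne0$, because $\Gamma_p$ vanishes at $v_p$ to order exactly $m_p$. So these $k$ vectors are independent.
\end{proof}

\section{Further directions}

Kenyon's discrete exponential has an analog on curves of higher genus, where the telescoping identity is replaced by Fay's identity; see~\cite{BCT2}. The orientation in Lemma~\ref{lem:acyclic} does not depend on the weights. It is natural to ask whether the proof of Proposition~\ref{prop:main} gives a boundary measurement formula for those weights as well.

\begin{thebibliography}{AGPR}

\bibitem[AGPR]{AGPR}
N.~Affolter, M.~Glick, P.~Pylyavskyy, and S.~Ramassamy.
Vector-relation configurations and plabic graphs. arXiv:1908.06959.

\bibitem[BCT1]{BCT1}
C.~Boutillier, D.~Cimasoni, and B.~de~Tili\`ere.
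Isoradial immersions. arXiv:1912.10297.

\bibitem[BCT2]{BCT2}
C.~Boutillier, D.~Cimasoni, and B.~de~Tili\`ere.
Minimal bipartite dimers and higher genus Harnack curves. arXiv:2112.12622.

\bibitem[Gal22]{GalIsing}
P.~Galashin.
A formula for boundary correlations of the critical Ising model.
\emph{Probab. Theory Related Fields} 182, 2022. arXiv:2010.13345.

\bibitem[Gal23]{Gal}
P.~Galashin.
Critical varieties in the Grassmannian.
\emph{Comm. Math. Phys.} 401, 2023. arXiv:2102.13339.

\bibitem[GV]{GV}
I.~Gessel and G.~Viennot.
Binomial determinants, paths, and hook length formulae.
\emph{Adv. Math.} 58:300--321, 1985.

\bibitem[Ken]{Ken}
R.~Kenyon.
The Laplacian and Dirac operators on critical planar graphs.
\emph{Invent. Math.} 150:409--439, 2002.

\bibitem[KW]{KW}
Y.~Kodama and L.~Williams.
KP solitons and total positivity for the Grassmannian.
\emph{Invent. Math.} 198:637--699, 2014. arXiv:1106.0023.

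\bibitem[Lam]{Lam}
T.~Lam.
Totally nonnegative Grassmannian and Grassmann polytopes. arXiv:1506.00603.

\bibitem[Lin]{Lin}
B.~Lindstr\"om.
On the vector representations of induced matroids.
\emph{Bull. London Math. Soc.} 5:85--90, 1973.

\bibitem[Mer]{Mer}
C.~Mercat.
Exponentials form a basis of discrete holomorphic functions on a compact.
\emph{Bull. Soc. Math. France} 132:305--326, 2004.

\bibitem[MS]{MS}
G.~Muller and D.~E.~Speyer.
The twist for positroid varieties.
\emph{Proc. Lond. Math. Soc.} 115:1014--1071, 2017.

\bibitem[Pos]{Pos}
A.~Postnikov.
Total positivity, Grassmannians, and networks. arXiv:math/0609764.

\bibitem[PSW]{PSW}
A.~Postnikov, D.~Speyer, and L.~Williams.
Matching polytopes, toric geometry, and the totally non-negative Grassmannian.
\emph{J. Algebraic Combin.} 30:173--191, 2009. arXiv:0706.2501.

\bibitem[Tal]{Tal}
K.~Talaska.
A formula for Pl\"ucker coordinates associated with a planar network.
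\emph{Int. Math. Res. Not.}, 2008.

\end{thebibliography}

\end{document}
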